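# Multichannel Antiscar Effects in Open Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the probability to remain in a chaotic quantum system when a lead with any number $M$ of channels, of any transparency, is placed on an unstable periodic orbit. The system is modelled by a unitary map that follows the linearized dynamics near the orbit and is otherwise random. Within this ensemble no further approximation is made. At long times the probability exceeds the random matrix prediction by a factor $\exp[\sigma M^2+O(M)]$. The coefficient $\sigma$ is an explicit function of the stability matrix and is independent of the coupling. The effect occurs at every energy, including those at which scars form. An enhancement of at least $\exp(cM^2)$ persists when the orbit merely passes through the interior of the lead. For weakly unstable orbits we obtain the exact exponent for every $M$ and every orientation of the lead, and we correct the known single-channel prefactor.

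## I. Introduction

An unstable periodic orbit leaves a mark on the eigenstates of a chaotic system [1]. Near the orbit, states close to a quantizing energy have excess intensity (scars), and the remaining states have a deficit (antiscars). The intensities are well described by the fluctuations of random matrix theory (RMT) multiplying an envelope $S(E)$, which is fixed by the linearized motion [2].

Kaplan [3] worked out the consequences for decay. If one weakly coupled channel sits on an orbit with instability exponent $\lambda$, the antiscarred states become very narrow resonances. The long-time probability to remain then exceeds its RMT value by the energy average of $1/S$, which grows like $e^{\pi^2/2\lambda}$ for small $\lambda$. Correlated channels and overlapping resonances were left open. Since a scar occupies an area of order $\hbar$, no essentially new effect was expected from a wider lead.

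Parts of the wider problem have been treated. Creagh, Lee and Whelan [4] promoted the envelope to a matrix in an oscillator basis, conjectured Gaussian statistics with this covariance, and applied them to tunnelling rates. Lee and Creagh [5] related its eigenvectors to hyperbolic stationary states. A strongly coupled channel was studied in [6,7], and in [7] strong coupling was found to flatten the local density of states towards its RMT form. With no orbit present, the decay law is known for all couplings [8,9]. It is also well known that prompt processes can be absorbed into effective couplings [10,11], and that short classical paths decouple part of a wide opening from the chaotic interior [12]. To our knowledge, neither the decay law for a wide lead on an orbit nor its dependence on $M$ has been obtained.

Here we obtain both. Let $F_M$ be the long-time ratio of the probability to remain to its RMT value at the same couplings. For a lead with $M\ge2$ channels centered on the orbit, our main result is

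$$
\sigma M^2-C\ln M\;\le\;\ln F_M\;\le\;\sigma M^2+CM, \tag{1}
$$

$$
\sigma=\frac12\sum_{t=1}^\infty\ln\frac{\|J^t\|_2^2+2}{\|J^t\|_2^2-2}. \tag{2}
$$

Here $J$ is the stability matrix in coordinates where the lead is circular, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $C$ depends only on $J$. The bounds hold for all couplings. For an optimally oriented lead, $\sigma=\sum_{t\ge1}\ln\coth\lambda t$. A wide lead thus gives a much larger effect than a product of $M$ equal single-channel factors.

## II. Open chaotic systems with many channels

### A. The orbit, the lead and the ensemble

As in [3], we take the orbit to be a fixed point of a map, with stability eigenvalues $e^{\pm\lambda}$, and we assume no time-reversal symmetry. The lead is an ellipse of area $Mh$, which we make circular by a canonical transformation. Its channels are the oscillator states $|0\rangle,\dots,|M-1\rangle$, which form the columns of an isometry $a$.

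After a rotation of the coordinates, the linearized evolution operator is

$$
D=e^{-i\phi}e^{-i\lambda\hat H},\qquad \hat H=Q\left(\hat n+\tfrac12\right)+\tfrac12\sqrt{1+Q^2}\,\big(\hat b^2+\hat b^{\dagger2}\big), \tag{3}
$$

where $\hat n=\hat b^\dagger\hat b$. The phase $\phi$ contains the action of the orbit, and $Q=\tan\alpha$, with $|\alpha|<\pi/2$, is the non-optimality parameter of [3]. The classical map satisfies $\|J^t\|_2^2=2+4(1+Q^2)\sinh^2\lambda t$.

With $z=e^{iE}$, we define the $M\times M$ matrices

$$
A(t)=a^\dagger D^ta,\qquad G=\sum_{t\ge1}z^tA(t),\qquad S(E)=1+G+G^\dagger . \tag{4}
$$

Thus $S$ is the envelope matrix of [4]. We show in Secs. III B and III C that it is positive definite at every $E$. Angular brackets denote the average over $E\in[0,2\pi]$.

We shall need the bounds

$$
\|A(t)\|_2^2\le\frac{e^2M}{2\cosh\lambda t},\qquad \|G\|_2\le\frac{2e}{\lambda}\sqrt M . \tag{5}
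$$

To obtain them, note that $aa^\dagger\le e\,\Omega$, where $\Omega=e^{-(\hat n+1/2)/M}$. The Weyl symbol of $\Omega$ is a Gaussian, and integrating the product of two such symbols gives

$$
{\rm Tr}\,\Omega D^t\Omega D^{-t}=\Big[\sinh(1/M)\sqrt{2+\|J^t\|_2^2}\Big]^{-1}.
$$

This yields the first bound, and summing over $t$ yields the second. Moving the lead off the orbit only reduces the Gaussian overlap, so (5) holds for displaced leads too.

The physical assumption of [2,3] is that the dynamics is linear for short times and random afterwards. We turn it into an ensemble as follows. Let $\mathcal V$ be the span of the states $D^t|m\rangle$ with $m<M$ and $0\le t<L$. Identify $\mathcal V_+=\mathcal V+D\mathcal V$ with a subspace of $\mathbb C^N$. Draw $U$ uniformly from the $N\times N$ unitary matrices that agree with $D$ on $\mathcal V$. Every member of this ensemble reproduces $A(t)$ for $|t|\le L$.

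The open map is

$$
W=UR,\qquad R=1-a(1-r)a^\dagger .
$$

The diagonal matrix $r$ contains arbitrary reflection amplitudes $0\le r_m<1$, and $T=1-r^2$ contains the transparencies. Ideal coupling is $r=0$. For a uniform initial state, the probability to remain is

$$
P(\tau)=\lim_{L\to\infty}\ \lim_{N\to\infty}\ \frac1N\,\overline{{\rm Tr}\,W^{\dagger t}W^t},\qquad t/N\to\tau>0, \tag{6}
$$

where the bar denotes the ensemble average.

### B. Random matrix theory

We first rederive the RMT decay law of [8] in a form that allows energy-dependent couplings. Let $u$ be Haar distributed in $U(n)$. Let $\pi_j$ be the representation with hook diagram $(\ell-j,1^j)$, and let $\chi_j$ be its character.

Differentiating the identity ${\rm Tr}\,g^\ell=\sum_j(-1)^j\chi_j(g)$ along a matrix unit $e_{ik}$ gives

$$
\ell\,(g^\ell)_{ki}=\sum_j(-1)^j\,{\rm Tr}\,[\,d\pi_j(e_{ik})\,\pi_j(g)\,].
$$

We insert $g=B_1u$ and $g=B_2u$, use Schur orthogonality, and sum over $i,k$. The sum produces the Casimir operator, whose value is $\ell(n+\ell-1-2j)$. Hence, for arbitrary matrices $B_1$ and $B_2$,

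$$
\overline{{\rm Tr}\,(B_1u)^\ell\,[(B_2u)^\ell]^\dagger}=\frac1\ell\sum_{j=0}^{\min(\ell,n)-1}(n+\ell-1-2j)\,\frac{\chi_j(B_1B_2^\dagger)}{\chi_j(1)} . \tag{7}
$$

Suppose that $B_1B_2^\dagger=Z\oplus1_{n-M}$, where $Z$ is a contraction with eigenvalues $z_i$. The Vershik–Kerov theorem [13] states that, if $\ell/n\to\tau$ and $j/n\to v$, the character ratio tends to

$$
\prod_{i=1}^M\frac{1+v(z_i-1)}{1-(\tau-v)(z_i-1)},
$$

uniformly for $|z_i|=1$. The maximum principle extends this to $|z_i|\le1$, where the ratio is bounded by one. By dominated convergence, (7) divided by $n$ tends to $P_0(\tau,1-Z)$, where

$$
P_0(\tau,T)=\frac1\tau\int_0^{\min(1,\tau)}dv\,(1+\tau-2v)\,\frac{\det(1-vT)}{\det[1+(\tau-v)T]} . \tag{8}
$$

With $T$ the transparency matrix, this is the RMT probability to remain. For $0<T\le1$ its tail is

$$
P_0(\tau,T)\sim\frac{I(T)}{\tau^M\det T},\qquad I(T)=\int_0^1\det(1-vT)\,dv\in\Big[\frac1{M+1},\,1\Big]. \tag{9}
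$$

## III. Effect of the periodic orbit

### A. Probability to remain at arbitrary coupling

We now evaluate (6). Let $X$ be the operator on $\mathcal V_+$ that equals $D$ on $\mathcal V$ and vanishes on $\mathcal V_+\ominus\mathcal V$. Since $S>0$, the states $D^t|m\rangle$ are linearly independent. The spaces $\mathcal V_+\ominus\mathcal V$ and $\mathcal V_+\ominus D\mathcal V$ therefore both have dimension $M$. Let $o$ and $\iota$ be isometries from $\mathbb C^M$ onto them. They describe waves leaving and entering the neighborhood of the orbit.

The ensemble can be written as

$$
U=[(X+\iota o^\dagger)\oplus1]\,(1_{\mathcal V}\oplus u),
$$

with $u$ Haar distributed on $\mathcal V^\perp$, which has dimension $n=N-ML$. By block inversion, the $\mathcal V^\perp$ block of $(1-zW)^{-1}$ is

$$
\big[1-z\,(\rho(z)\oplus1)\,u\big]^{-1},\qquad \rho(z)=o^\dagger(1-zXR)^{-1}\iota . \tag{10}
$$

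The other blocks contribute at most $2ML$ to ${\rm Tr}\,W^{\dagger t}W^t$ and drop out of (6).

Neither $X$ nor $XR$ has an eigenvalue of modulus one. Indeed, norm conservation would make the eigenvector an eigenvector of $D$, whose spectrum is continuous. Thus $\rho$ is analytic in a neighborhood of the closed unit disk.

*Effective transparencies.* Take $|z|=1$ and $\psi=(1-zXR)^{-1}\iota\xi$. The two terms of $\psi=zXR\psi+\iota\xi$ are orthogonal. Taking norms gives the flux balance

$$
\|\xi\|^2-\|\rho\xi\|^2=\|T^{1/2}a^\dagger\psi\|^2 .
$$

Define

$$
G_L=\sum_{t\ge1}z^ta^\dagger X^ta,\qquad \varphi_L=a^\dagger(1-zX)^{-1}\iota .
$$

The resolvent identity gives $a^\dagger\psi=[1+G_L(1-r)]^{-1}\varphi_L\xi$. From $\iota\iota^\dagger=1-XX^\dagger$ we get

$$
\varphi_L\varphi_L^\dagger=1+G_L+G_L^\dagger\equiv S_L .
$$

Therefore $1-\rho^\dagger\rho$ has the same eigenvalues as

$$
\mathcal T(E)=T^{1/2}\,[1+G(1-r)]^{-1}\,S\,[1+(1-r)G^\dagger]^{-1}\,T^{1/2}, \tag{11}
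$$

evaluated with $G_L,S_L$ in place of $G,S$. The inverses exist because $(1-r)^{-1}+G_L$ has Hermitian part at least $1/2$.

*The limit $L\to\infty$.* This step is the matrix Bernstein–Szegő approximation [14], and we include the short argument. Write $\iota=\sum_{t=0}^LD^ta\,c_t$, and put $C_L=\sum_t\bar z^tc_t$. For $1\le t\le L$ we have $X^\dagger D^ta=D^{t-1}a$ and $\iota^\dagger D^ta=0$. Also $X^\dagger\iota=0$. It follows that

$$
1=\iota^\dagger(1-\bar zX^\dagger)^{-1}\iota=\varphi_L^\dagger C_L .
$$

Thus $S_L=(C_LC_L^\dagger)^{-1}$ is positive definite, and $\|\rho\|<1$ on the unit circle.

We may construct $\iota$ by projecting $a$ orthogonally to $D\mathcal V$ and then orthonormalizing symmetrically. These projections converge as $L$ grows, and their Gram matrix stays above $\min_E\min{\rm spec}\,S(E)>0$. Hence $\iota$ converges. Since

$$
\Big\|\sum_tD^ta\,c_t\xi\Big\|^2=\big\langle\xi^\dagger C_L^\dagger SC_L\xi\big\rangle ,
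$$

the functions $C_L$ converge in $L^2$ to a limit $C_\infty$. The iterates under $D$ of the limiting $\iota$ are orthonormal, which means that $C_\infty^\dagger SC_\infty=1$.

It follows that $S_L\to S$ in measure. Because $S_L\ge0$ and $\langle S_L\rangle=\langle S\rangle=1$, Scheffé's lemma gives convergence in $L^1$. Kolmogorov's weak-type bound for the projection onto positive frequencies [15] then gives $G_L\to G$ in measure. In particular, $0<\mathcal T\le1$.

*The average.* Fix $L$ and expand (10) in powers of $u$. Different powers are uncorrelated, by phase invariance of the Haar measure. Let $f_\ell(z,\bar w)$ be (7) divided by $n$, with $B_1=\rho(z)\oplus1$ and $B_2=\rho(w)\oplus1$. Up to $o(1)$, the quantity averaged in (6) is

$$
\sum_{k=0}^t\big[\text{coefficient of }(z\bar w)^k\text{ in }f_{t-k}\big].
$$

There is a $\delta>0$, independent of $N$, such that $\|\rho(z)\|\le1$ for $|z|\le e^\delta$. On this bidisk $|f_\ell|\le1$, so the $k$th term is bounded by $e^{-2\delta k}$. For each fixed $k$, that term tends to the corresponding coefficient of $P_0(\tau,1-\rho(z)\rho(w)^\dagger)$. The sum of these diagonal coefficients is the average over $z=w=e^{iE}$.

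Finally we let $L\to\infty$, using bounded convergence. The result, for all $\tau>0$ and all couplings, is

$$
P(\tau)=\big\langle P_0(\tau,\mathcal T(E))\big\rangle . \tag{12}
$$

No assumption of isolated resonances or orthogonal resonance states has been made.

By (9) and (11), the long-time enhancement is

$$
F_M\equiv\lim_{\tau\to\infty}\frac{P(\tau)}{P_0(\tau,T)}=\Big\langle\frac{I(\mathcal T)}{I(T)}\,\frac{\kappa(E)}{\det S(E)}\Big\rangle,\qquad \kappa=\big|\det[1+G(1-r)]\big|^2 . \tag{13}
$$

The coupling enters only through $I$ and $\kappa$. For any coupling,

$$
4^{-M}\le\kappa\le(1+2e/\lambda)^{2M},\qquad\langle\kappa\rangle\ge1 . \tag{14}
$$

The upper bound follows from (5) and the inequality $|\det B|\le(\|B\|_2/\sqrt M)^M$. For the lower bound, the Hermitian part of $(1-r)^{-1}+G$ is at least $(1+r)/[2(1-r)]$, and the modulus of a determinant is at least the determinant of a positive Hermitian part. The last inequality holds because $\det[1+G(1-r)]$ is analytic in $z$ and equals one at $z=0$.

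### B. Wide leads

It remains to find $\det S$. The even and odd states decouple. We label the two sectors by $k=1/4$ and $k=3/4$. They contain $\lceil M/2\rceil$ and $\lfloor M/2\rfloor$ channels, respectively.

In sector $k$, the operator $\hat x=\hat H/2$ is tridiagonal. Its diagonal elements are $(j+k)Q$, and its off-diagonal elements are $\frac12\sqrt{(1+Q^2)(j+1)(j+2k)}$. This is the recurrence of the Meixner–Pollaczek polynomials [16]. Their normalized weight and squared monic norms are

$$
w_k(x)=\frac{(2\cos\alpha)^{2k}}{2\pi\Gamma(2k)}\,e^{2\alpha x}\,|\Gamma(k+ix)|^2,\qquad h_j^{(k)}=\frac{j!\,\Gamma(j+2k)}{\Gamma(2k)\,(2\cos\alpha)^{2j}} . \tag{15}
$$

Let $p_j$ be the orthonormal polynomials. Then

$$
A_{ij}(t)=e^{-i\phi t}\int e^{-2i\lambda tx}\,p_i(x)p_j(x)\,w_k(x)\,dx,
$$

and Poisson summation gives

$$
S_{ij}(E)=\frac\pi\lambda\sum_{x\in\Lambda}w_k(x)p_i(x)p_j(x),\qquad \Lambda=\frac\pi\lambda(\mathbb Z+s),\qquad s=\frac{E-\phi}{2\pi}. \tag{16}
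$$

This is a decomposition into hyperbolic stationary states, of the kind used in [5]. A nonzero polynomial cannot vanish on all of $\Lambda$, so $S>0$.

By the Cauchy–Binet formula, the determinant of an $n\times n$ block is the partition function of a lattice gas:

$$
d_n^{(k)}=\prod_{j<n}\frac1{h^{(k)}_j}\ \sum_{x_1<\dots<x_n\in\Lambda}\ \prod_{i<j}(x_i-x_j)^2\prod_i\frac\pi\lambda w_k(x_i). \tag{17}
$$

The two physical values of $k$ lie symmetrically about $k=1/2$, where (17) can be summed exactly. We solve that case first, and then show that the departures of the two sectors from it cancel up to a power of $M$.

*The case $k=1/2$.* The solution is an elliptic solution of the Toda chain of Frobenius–Stickelberger type. Such solutions and their orthogonal polynomials are known [17], and we derive the form needed here.

We have $w_{1/2}(x)=\cos\alpha\;e^{2\alpha x}/\cosh\pi x$. Let $\theta_i$ be the Jacobi theta functions with nome $e^{-\lambda}$ [18]. For $0<y<\pi$,

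$$
f(y)\equiv\frac\pi\lambda\sum_{x\in\Lambda}\frac{e^{(2y-\pi)x}}{\cosh\pi x}=\sum_{t\in\mathbb Z}\frac{e^{2\pi ist}}{\sin(y-i\lambda t)}=\frac{\theta_1'(0)\,\theta_4(y-\pi s)}{\theta_1(y)\,\theta_4(\pi s)} . \tag{18}
$$

The first equality is Poisson summation. The last two expressions have the same poles and residues. Both are multiplied by $-1$ under $y\to y+\pi$, and by $e^{2\pi is}$ under $y\to y+i\lambda$. Their difference is therefore a bounded, antiperiodic entire function, and so it vanishes.

The Hankel determinants $\Delta_n=\det[f^{(i+j)}(y)]_{i,j<n}$ are positive. They obey the Toda equation

$$
\Delta_{n+1}\Delta_{n-1}=\Delta_n^2\,(\ln\Delta_n)'',\qquad\Delta_0=1,\quad\Delta_1=f .
$$

Its solution is

$$
\Delta_n=\Big(\prod_{j<n}j!^2\Big)\left[\frac{\theta_1'(0)}{\theta_1(y)}\right]^{n^2}\frac{\theta_4(ny-\pi s)}{\theta_4(\pi s)} . \tag{19}
$$

Indeed, substitution reduces the equation to the classical identity

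$$
(\ln\theta_4)''(x)-(\ln\theta_1)''(y)=\frac{\theta_1'(0)^2\,\theta_4(x+y)\,\theta_4(x-y)}{\theta_1(y)^2\,\theta_4(x)^2}
$$

at $x=ny-\pi s$. This is the theta-function form of the formula for the difference of two values of $\wp$ [18].

Now set $y=\pi\nu$, where $\nu=\frac12+\alpha/\pi$. The moments of the measure in (17) are $2^{-j}\cos\alpha\,f^{(j)}(\pi\nu)$. The product formula for $\theta_1$ gives

$$
\frac{\cos\alpha\;\theta_1'(0)}{\theta_1(\pi\nu)}=\prod_{t\ge1}\frac{\sinh^2\lambda t}{\sinh^2\lambda t+\cos^2\alpha}=e^{-2\sigma},
$$

with $\sigma$ as in (2). Dividing by the norms (15), we find

$$
d_n^{(1/2)}=e^{-2\sigma n^2}\,\frac{\theta_4(n\pi\nu-\pi s)}{\theta_4(\pi s)} . \tag{20}
$$

On the real axis $\theta_4$ lies between two positive constants.

*Comparison with the physical sectors.* We write $\asymp$ for equality up to a factor that is bounded above and below uniformly in $n$ and $E$. Stirling's formula gives

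$$
\frac{|\Gamma(k+ix)|^2}{|\Gamma(\frac12+ix)|^2}=(1+x^2)^{k-1/2}\,e^{O(1/(1+x^2))}.
$$

The $x_i$ are distinct lattice points, so the sum of the error terms over $i$ is uniformly bounded. Let $Y_n(\gamma)$ be the mean of $\prod_i(1+x_i^2)^\gamma$ in the $k=1/2$ gas. Then

$$
d_n^{(k)}\asymp d_n^{(1/2)}\,(2\cos\alpha)^{(2k-1)n}\,Y_n\big(k-\tfrac12\big)\prod_{j<n}\frac{j!}{\Gamma(j+2k)} . \tag{21}
$$

Take $M=2n$ and multiply the two sectors. The powers of $2\cos\alpha$ cancel. Since

$$
\frac{\Gamma(j+\frac12)\,\Gamma(j+\frac32)}{j!^2}=1+\frac1{4j}+O(j^{-2}),
$$

we obtain

$$
\det S\asymp n^{-1/4}\,e^{-\sigma M^2}\,Y_n(\tfrac14)\,Y_n(-\tfrac14).
$$

The Cauchy–Schwarz and Jensen inequalities give

$$
1\le Y_n(\tfrac14)\,Y_n(-\tfrac14)\le[Y_n(1)\,Y_n(-1)]^{1/4}. \tag{22}
$$

To bound the right side, let $\Pi_n$ project onto polynomials of degree less than $n$ in $\ell^2(\Lambda,w_{1/2})$. Put $K_\pm=\Pi_n(1+x^2)^{\pm1}\Pi_n$, acting on the range of $\Pi_n$. Then $Y_n(\pm1)=\det K_\pm$, each being a ratio of Hankel determinants.

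The recurrence coefficients of this discrete measure are

$$
\frac{\sqrt{\Delta_{j+1}\Delta_{j-1}}}{2\Delta_j}\qquad\text{and}\qquad\frac12\,\partial_y\ln\frac{\Delta_{j+1}}{\Delta_j}.
$$

By (19), both are $O(j+1)$ uniformly in $s$. Hence $\|K_+\|\le Cn^2$, while $\|K_-\|\le1$.

The product $K_-K_+$ acts as the identity on polynomials of degree less than $n-2$. At most two of its eigenvalues can therefore differ from one, and each of these is at most $Cn^2$. Thus $Y_n(1)Y_n(-1)\le C^2n^4$, and the middle expression in (22) is $O(n)$.

For $M=2n+1$ there is an extra factor $d^{(1/4)}_{n+1}/d^{(1/4)}_n$. By (20) and (21),

$$
\frac{d^{(1/4)}_{n+1}}{d^{(1/4)}_n}\asymp n^{1/2}\,e^{-2\sigma(2n+1)}\,\frac{Y_{n+1}(-\frac14)}{Y_n(-\frac14)} .
$$

The last ratio is the factor by which the least squared norm of a monic polynomial of degree $n$ changes when the weight is multiplied by $(1+x^2)^{-1/4}$. It is at most one. By Jensen's inequality and the bound on $K_+$, it is at least a constant times $n^{-1/2}$.

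For both parities we conclude that

$$
\ln\det S(E)=-\sigma M^2+O(\ln M),\qquad\text{uniformly in }E. \tag{23}
$$

Inserting (23) into (13), and using (9) and (14), proves (1). In the weak-coupling limit $r\to1$ we have $F_M\to\langle1/\det S\rangle$, and the error in (1) is then $O(\ln M)$ on both sides.

A single channel gives an enhancement only at antiscarring energies. By contrast, (23) holds at every energy, including $E=\phi$, where the scar is strongest. Moreover, $\sigma>0$ for every $\lambda$. Even an orbit that is too unstable to matter for one channel has a large effect once $M\gg\sigma^{-1/2}$.

### C. Dependence on the position of the lead

The effect does not require accurate centering. Displace the lead by a coherent amplitude $\zeta_0$, so that it covers the disk $|\zeta-\zeta_0|^2\le M$. Suppose that $|\zeta_0|^2\le\eta M$ with $\eta<1$. We show that there is a $c>0$, depending only on $J$ and $\eta$, such that for large $M$ and all couplings

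$$
F_M\ge e^{cM^2}. \tag{24}
$$

Use coordinates along the invariant manifolds, in which $D\psi(y)=e^{-i\phi}e^{-\lambda/2}\psi(e^{-\lambda}y)$. The matrix $S$ is the restriction to the lead of the quadratic form

$$
\mathcal S[\psi]=\sum_{t\in\mathbb Z}z^t\langle\psi|D^t|\psi\rangle=\int_{1\le|y|<e^\lambda}\Big|\sum_{t\in\mathbb Z}z^tD^t\psi(y)\Big|^2dy . \tag{25}
$$

Since $|\langle\psi|D^t|\psi\rangle|\le e^{-\lambda|t|/2}\|\psi\|_{L^1}\|\psi\|_{L^\infty}$, we have $\mathcal S[\psi]\le C\|(1+\hat n)\psi\|^2$.

We first check that $S>0$, so that (13) applies. A state in the lead is a polynomial times $e^{-\omega y^2+\mu y}$, with ${\rm Re}\,\omega>0$. If (25) vanishes, analytic continuation gives

$$
\Psi\equiv\sum_{t\ge0}z^tD^t\psi=-\sum_{t<0}z^tD^t\psi
$$

in the sector ${\rm Re}\,\omega y^2>0$ containing the positive axis. The first series shows that $\Psi$ is entire, of order at most two and type at most $|\omega|$. The second shows that $\Psi$ decays at least as fast as $\exp[-(e^{2\lambda}|\omega|-o(1))|y|^2]$ on the ray $\omega y^2>0$. But the order-two indicator of a nonzero entire function of finite type satisfies $h(\theta)+h(\theta+\pi/2)\ge0$ [19]. Hence $\Psi=0$, and so $\psi=(1-zD)\Psi=0$.

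The mechanism behind (24) is that the sum in (25) telescopes to zero on any state of the form

$$
\xi=(1-zD)\psi .
$$

A wide lead contains many such states, to exponential accuracy. To see this, let $\psi$ be a unit vector in the span of the first $M'=\lfloor\epsilon M\rfloor$ oscillator states centered on the orbit. Let $\Pi$ project onto the lead.

The state $\xi$ is not small. By (5), there is a $t\le C\ln M$ for which $|\langle\psi|D^t|\psi\rangle|\le1/2$. Therefore

$$
\tfrac12\le\|(1-z^tD^t)\psi\|\le t\,\|\xi\| .
$$

On the other hand, $\xi$ lies almost entirely in the lead. Each $|m\rangle$ with $m<M'$ is an average of coherent states $|\zeta\rangle$ over the circle $|\zeta|^2=m$, with coefficients of modulus $(m!\,e^m/m^m)^{1/2}=O(M^{1/4})$. Fix $\eta'$ with $\eta<\eta'<1$. If $\epsilon$ is small enough, both $|\zeta\rangle$ and $D|\zeta\rangle$ are centered within $\sqrt{\eta'M}$ of $\zeta_0$. Their shapes do not depend on $M$.

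Let $\hat n_0$ be the number operator centered on the lead. For small $\delta>0$, a Gaussian integral bounds the expectation of $e^{\delta\hat n_0}$ in either state by

$$
C\exp[(\delta+C\delta^2)\eta'M].
$$

We choose $\delta$ so that $(1+C\delta)\eta'<1$. The weight in the levels $\hat n_0\ge M$ is then exponentially small. Polynomial factors in $M$ and $\hat n_0$ do not alter this, so for some $c_1>0$ and large $M$,

$$
\|(1+\hat n)(1-\Pi)\xi\|\le e^{-c_1M}.
$$

Because the nonnegative form $\mathcal S$ vanishes on $\xi$, it follows that

$$
\mathcal S[\Pi\xi]=\mathcal S[(1-\Pi)\xi]\le Ce^{-2c_1M},\qquad\|\Pi\xi\|\ge\frac1{C\ln M}.
$$

By the minimax principle, $S(E)$ has at least $M'$ eigenvalues below $e^{-c_1M}$. The product of its other eigenvalues is at most $e^{{\rm Tr}\,S}$, which is $e^{O(M)}$ by (5). Thus

$$
\det S\le e^{-c_1\epsilon M^2+O(M)},
$$

and (24) follows from (13) and (14).

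The set of lead positions that feel the orbit therefore has an area of order $M\hbar$. We also see that the trace norm of $S-1$ grows without bound as $M\to\infty$, contrary to a remark in [4].

### D. Weakly unstable orbits

We return to a centered lead and let $\lambda\to0$ with $M$ and $Q$ fixed. Put $x=\pi y/\lambda$. Up to powers of $1+|x|$, the weight $w_k$ equals $e^{-\pi^2V(y)/\lambda}$, where

$$
V(y)=|y|-2\alpha y/\pi .
$$

Up to powers of $\lambda$, the sum (17) is then given by the configuration of least energy $\sum_iV(y_i)$. Hence

$$
\ln d_n^{(k)}=-\frac{\pi^2}\lambda\,\Phi_n(s)+O(|\ln\lambda|),
$$

where $\Phi_n(s)$ is the sum of $V$ over the $n$ points of $\mathbb Z+s$ in the interval $(-(1-\nu)n,\ \nu n]$.

The function $\Phi_n$ is continuous, periodic and piecewise linear. Its mean is the integral of $V$ over this interval, namely $\nu(1-\nu)n^2$. Its slope jumps by $+2$ at $s=0$ and by $-2$ at $s=\nu n$ (mod 1). These properties determine it:

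$$
\Phi_n(s)=\nu(1-\nu)n^2+\beta(s)-\beta(s-\nu n),\qquad\beta(s)=\{s\}(1-\{s\}), \tag{26}
$$

where $\{s\}$ is the fractional part.

By (14), the coupling changes $F_M$ by at most a power of $\lambda$. At any coupling, therefore,

$$
\lim_{\lambda\to0}\lambda\ln F_M=\pi^2\max_s\big[\Phi_{\lceil M/2\rceil}(s)+\Phi_{\lfloor M/2\rfloor}(s)\big]. \tag{27}
$$

For $Q=0$ and $M=1,\dots,8$, the right side is $\pi^2/2$ times $1,2,3,4,7,10,13,16$. For one channel and any $Q$, it is

$$
\frac{\pi^2}2-2\arctan^2Q .
$$

This replaces the empirical expression $\pi^2/2-1.1\,Q$ of [3].

For $M=1$ and $Q=0$ we can also give the prefactor. The average in (13) is dominated by $E=\phi+\pi+\varepsilon$ with $\varepsilon=O(\lambda)$. There only two lattice points matter in (16). Since $w_{1/4}(x)\sim\sqrt{2/(\pi|x|)}\,e^{-\pi|x|}$,

$$
S\sim4\lambda^{-1/2}\,e^{-\pi^2/2\lambda}\cosh(\pi\varepsilon/2\lambda).
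$$

Two summations by parts give $1+G=(1-e^{i(E-\phi)})^{-1}+O(\lambda)$ away from $E=\phi$. In the dominant region, therefore, $\kappa\to(1+r)^2/4$ and $I(\mathcal T)\to1$. Using $I(T)=(1+r^2)/2$ and integrating over $\varepsilon$, we obtain

$$
F_1\sim\frac{(1+r)^2}{2(1+r^2)}\;\frac{\lambda^{3/2}}{4\pi}\;e^{\pi^2/2\lambda}. \tag{28}
$$

Going from weak to ideal coupling costs only a factor of two. Strong coupling flattens the local density of states of the open system [7], but it does not restore the RMT decay law.

## IV. Comparison with known results

Without an orbit, $G=0$ and $\mathcal T=T$, so (12) is the RMT law of [8]. If $T\to0$ with $\tau T$ fixed, (12) becomes

$$
P(\tau)=\big\langle\det[1+\tau TS(E)]^{-1}\big\rangle .
$$

For one channel this is the decay law of [3]. For several channels it agrees with the Gaussian hypothesis of [4]. If only one channel feels the orbit, then $S={\rm diag}(S_{00},1,\dots,1)$, and we recover the single factor $\langle1/S_{00}\rangle$ found for that situation in [3].

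The weak-coupling prefactor $\lambda^{3/2}/4\pi$ in (28) differs from the value $(\lambda/2\pi)^2$ quoted in [3]. The latter corresponds to an autocorrelation $1/\cosh\lambda t$, whereas the wavepacket has $1/\sqrt{\cosh\lambda t}$. At $\lambda=0.96$, Ref. [3] reports $\langle1/S\rangle=11.04$. At this moderate exponent the corrected asymptotic formula gives $12.8$, and the earlier one gives $4.0$.

For the same orbit, $\|J^t\|_2^2=7,47,322,\dots$, so (2) gives $\sigma\approx0.34$. The leading term of $\ln F_M$ is thus about $0.34\,M^2$.

## V. Conclusion

A lead placed on an unstable orbit does not reduce to one antiscarred channel together with $M-1$ ordinary ones. A finite fraction of its channel combinations decouple from the chaotic eigenstates, each to an accuracy exponential in $M$. Together they enhance the long-time probability to remain by $\exp[\sigma M^2+O(M)]$, whatever the coupling. The tail is reached only when $\tau$ exceeds the inverse of the smallest eigenvalue of $\mathcal T$, which is exponentially large in $M$. Equation (12) describes the whole approach to it.

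These results are exact for the ensemble of Sec. II A, with the semiclassical limit taken first. Applying them to an individual quantized map requires the usual hypothesis that its long-time dynamics is described by RMT, as does the single-channel theory. We have not proved that hypothesis. The exact coefficient of $M^2$ for a displaced lead, and the extension to time-reversal symmetry, remain open.
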